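\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{xrem}{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ker}{Ker}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\SSS{{\mathbb S}}
\def\CM{{\mathcal M}}

\begin{document}

\title[Zero modes of almost periodic Pauli operators]
{Zero modes of 2D Pauli operators with almost periodic magnetic fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the kernel of a 2D Pauli operator $H$ whose magnetic field is almost periodic and has mean value zero. Bony, Espinoza and Raikov found explicit fields of this kind for which $\dim \Ker H$ takes any prescribed value in $\N \cup \{ \infty \}$. We give a short proof of their result, under weaker hypotheses. Their argument rests on the pointwise asymptotics of a Dirichlet series, obtained by iterating the van der Corput inequality. We replace it by an integral estimate, which follows from one comparison of a sum with an integral and one orthogonality relation.
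\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the number of zero modes of the 2D Pauli operator $H$ with an almost periodic magnetic field $b$ and no electric potential.

For a rapidly decaying field, this number is determined by the flux, according to the Aharonov--Casher theorem \cite{ac}. For a periodic field, it is infinite or zero, depending on whether the mean value of $b$ is non-zero or zero. Bony, Espinoza and Raikov \cite{ber} discovered that almost periodic fields behave differently: among those of mean value zero, every value $\dim \Ker H \in \N \cup \{ \infty \}$ occurs. The finite values are given by \cite[Theorem 4.8]{ber} and the infinite one by \cite[Theorem 4.6]{ber}. In the finite case, the scalar potential $\varphi$ of the field is built from the series
\begin{equation*}
G_{t} ( r ) = \sum_{n = 1}^{\infty} n^{- 1} \big( 1 - \cos ( n^{- t} r ) \big) , \quad t > 0 ,
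\end{equation*}
and the bulk of the proof goes into showing that $G_{t} ( r ) \sim t^{- 1} \ln r$ as $r \to \infty$. For this purpose, the range of summation is cut into a number of zones which grows with the required accuracy, and the van der Corput inequality is applied $k$ times in the $k$th zone. We are not aware of another proof of these theorems in the literature.

Here we prove both theorems without any pointwise estimate of cancellation in an exponential sum. First, we bound $\dim \Ker H$ from above by Jensen's inequality, which involves only the means of $\varphi$ over circles. Next, we bound it from below by showing that $\vert r \vert^{\alpha} e^{- G_{t} ( r )}$ is integrable on the line for $0 \leq \alpha < t^{- 1} - 1$, and passing from the line to the plane by the inequality of arithmetic and geometric means. The integrability comes from the following observation. Up to the scale $r = N^{1 + t}$, the terms of $G_{t}$ with $n > N$ vary slowly enough to be replaced by an integral, while the frequencies $n^{- t}$ with $n \leq N$ are far enough apart to be orthogonal. Thus a single cut of the series suffices. The outcome is a two-sided bound for $\dim \Ker H$, valid for all $t > 0$, which contains \cite[Theorem 4.8]{ber}. The asymptotics of $G_{t}$ and the ergodic results of \cite{ber} are neither used nor reproved.

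The fields, their potentials and the overall scheme, namely counting entire functions in a weighted space, are taken from \cite{ber}, the scheme going back to \cite{ac}. Integral bounds for $e^{\pm 2 \varphi}$ were used in place of pointwise ones by Erd\H{o}s and Vougalter \cite{ev}, for fields of finite total variation. Controlling the large values of a harmonic sum by a trivial bound on its first terms and a moment bound on the others is a familiar device in analytic number theory (see e.g. \cite{bggk}). Our mean square estimate is the classical upper bound for exponential sums with separated frequencies (see \cite{ing}); we include its proof.

Section \ref{s2} fixes the notation and recalls the description of $\Ker H$. In Section \ref{s3} we state two estimates for $G_{t}$ and deduce the theorems from them. These estimates are proved in the Appendix.

\section{Two-dimensional Pauli operators: basic facts} \label{s2}

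Let $b : \R^{2} \to \R$ be bounded and continuous, and let $\varphi \in C^{2} ( \R^{2} ; \R )$ satisfy $\Delta \varphi = b$. The magnetic potential $A : = ( - \partial_{2} \varphi , \partial_{1} \varphi )$ has $\curl A = b$, and any other choice of $A$ leads to a unitarily equivalent operator. With $z = x_{1} + i x_{2}$, the Pauli operator in $L^{2} ( \R^{2} ; \C^{2} )$ is
\begin{equation*}
H = \begin{pmatrix} a^{*} a & 0 \\ 0 & a a^{*} \end{pmatrix} , \qquad a = - 2 i e^{- \varphi} \frac{\partial}{\partial \overline{z}} e^{\varphi} , \qquad a^{*} = - 2 i e^{\varphi} \frac{\partial}{\partial z} e^{- \varphi} .
\end{equation*}
Here $a$ and $a^{*}$ are the closures of these expressions on $C_{0}^{\infty} ( \R^{2} )$. They are adjoint to each other, so their kernels consist of all the distributional solutions in $L^{2} ( \R^{2} )$. This gives the standard description (see \cite{ac} and \cite[Section 2.1]{ev})
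\begin{equation*}
\Ker H = \Ker a \oplus \Ker a^{*} ,
\end{equation*}
where
\begin{equation*}
\Ker a = \big\{ f e^{- \varphi} \in L^{2} ( \R^{2} ) \, | \, f \text{ entire} \big\} , \qquad \Ker a^{*} = \big\{ \overline{f} e^{\varphi} \in L^{2} ( \R^{2} ) \, | \, f \text{ entire} \big\} .
\end{equation*}
All our potentials will satisfy $\varphi \geq 0$. Then $\Ker a^{*} = \{ 0 \}$, because a square integrable entire function vanishes, and hence
\begin{equation} \label{ker}
\dim \Ker H = \dim \big\{ f \text{ entire} \, | \, f e^{- \varphi} \in L^{2} ( \R^{2} ) \big\} .
\end{equation}

Below, $c$ and $C$ are positive constants which may change from line to line. They never depend on the variables $x$, $r$, $R$, $M$, $N$.

\section{Zero modes of $H$} \label{s3}

\subsection{The magnetic fields and their potentials}

Fix $s > 1$, $t > 0$, $\beta > 0$, an integer $K \geq 2$, and pairwise non-collinear vectors $\gamma_{1} , \ldots , \gamma_{K} \in \SSS^{1}$. As in \cite{ber}, consider the field
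\begin{equation} \label{field}
b ( x ) = \beta \sum_{k = 1}^{K} \sum_{n = 1}^{\infty} n^{- s} \cos ( n^{- t} \gamma_{k} \cdot x ) , \quad x \in \R^{2} .
\end{equation}
The series converges uniformly, so $b$ is almost periodic with mean value zero. Termwise differentiation shows that $\Delta \varphi = b$ for
\begin{equation} \label{pot}
\varphi ( x ) : = \beta \sum_{k = 1}^{K} G_{s , t} ( \gamma_{k} \cdot x ) , \qquad G_{s , t} ( r ) : = \sum_{n = 1}^{\infty} n^{2 t - s} \big( 1 - \cos ( n^{- t} r ) \big) .
\end{equation}
The function $G_{s , t}$ is even, non-negative and of class $C^{2}$, and $G_{1 + 2 t , t} = G_{t}$. For $i \neq k$, the expression $\max \{ \vert \gamma_{i} \cdot x \vert , \vert \gamma_{k} \cdot x \vert \}$ is a norm on $\R^{2}$. Hence, for every $x \in \R^{2}$,
\begin{equation} \label{dir}
\vert \gamma_{k} \cdot x \vert \geq c \vert x \vert \quad \text{for all but at most one } k \in \{ 1 , \ldots , K \} .
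\end{equation}

The next two propositions contain all that we need to know about $G_{t}$. They are proved in Sections \ref{sa1} and \ref{sa2} respectively.

\begin{proposition}\sl \label{p1}
If $t > 0$, then
\begin{equation*}
\frac{1}{2 \pi} \int_{0}^{2 \pi} G_{t} ( R \cos \theta ) \, d \theta \leq t^{- 1} \ln R + C , \quad R \geq 1 .
\end{equation*}
\end{proposition}

\begin{proposition}\sl \label{p2}
If $0 < t < 1$ and $0 \leq \alpha < t^{- 1} - 1$, then the function
\begin{equation*}
w ( r ) : = ( 1 + \vert r \vert )^{\alpha} e^{- G_{t} ( r )}
\end{equation*}
belongs to $L^{1} ( \R )$.
\end{proposition}

\subsection{Infinitely many zero modes}

The case $\beta = 1$, $K = 2$, $\gamma_{1} = ( 1 , 0 )$, $\gamma_{2} = ( 0 , 1 )$ of the following statement is \cite[Theorem 4.6]{ber}.

\begin{thm}\sl \label{t1}
Let $b$ be given by \eqref{field} with $1 < s < 1 + 2 t$. Then $\dim \Ker H = \infty$.
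\end{thm}

\begin{proof}
Since $1 - \cos v \geq v^{2} / 3$ for $\vert v \vert \leq 1$, we have
\begin{equation*}
G_{s , t} ( r ) \geq \frac{r^{2}}{3} \sum_{n \geq \vert r \vert^{1 / t}} n^{- s} \geq c \vert r \vert^{\kappa} , \quad \vert r \vert \geq 1 , \qquad \kappa : = \frac{1 + 2 t - s}{t} > 0 .
\end{equation*}
By \eqref{pot} and \eqref{dir}, $\varphi ( x ) \geq c \vert x \vert^{\kappa}$ for large $\vert x \vert$. So the space in \eqref{ker} contains all polynomials.
\end{proof}

\subsection{Finitely many zero modes}

We now come to the main result.

\begin{thm}\sl \label{t2}
Let $b$ be given by \eqref{field} with $t > 0$, $s = 1 + 2 t$ and $\beta = 1 / K$. Then
\begin{equation} \label{main}
\frac{K - 1}{K} \Big( \frac{1}{t} - 1 \Big) \leq \dim \Ker H < \frac{1}{t} .
\end{equation}
\end{thm}

\begin{proof}
We begin with the upper bound. Let $d$ be an integer with $1 \leq d \leq \dim \Ker H$. Vanishing to order at least $d - 1$ at the origin amounts to $d - 1$ linear conditions. Thus, by \eqref{ker}, there is a function
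\begin{equation*}
u = z^{\ell} h e^{- \varphi} \in L^{2} ( \R^{2} ) , \qquad \ell \geq d - 1 , \quad h \text{ entire} , \quad h ( 0 ) \neq 0 .
\end{equation*}
Write $\CM_{R}$ for the mean over the circle $\vert x \vert = R$, where $R \geq 1$. Proposition \ref{p1} gives $\CM_{R} ( \varphi ) \leq t^{- 1} \ln R + C$, and $\CM_{R} ( \ln \vert h \vert ) \geq \ln \vert h ( 0 ) \vert$ since $\ln \vert h \vert$ is subharmonic. By Jensen's inequality,
\begin{equation*}
\CM_{R} ( \vert u \vert^{2} ) \geq \exp \big( 2 \CM_{R} ( \ln \vert u \vert ) \big) \geq c R^{2 \ell - 2 / t} .
\end{equation*}
As $\int_{1}^{\infty} \CM_{R} ( \vert u \vert^{2} ) R \, d R < \infty$, we obtain $d \leq \ell + 1 < t^{- 1}$.

For the lower bound we may suppose that $t < 1$. By \eqref{ker}, it suffices to show that $z^{j} e^{- \varphi} \in L^{2} ( \R^{2} )$ for every integer $j$ with $0 \leq j < \frac{K - 1}{K} ( t^{- 1} - 1 )$. Take $w$ from Proposition \ref{p2} with $\alpha = j K / ( K - 1 )$, and put $w_{k} ( x ) : = w ( \gamma_{k} \cdot x )$ and $w_{K + 1} : = w_{1}$. By \eqref{dir},
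\begin{equation} \label{prod}
\vert x \vert^{K - 1} \leq C \prod_{k = 1}^{K} ( 1 + \vert \gamma_{k} \cdot x \vert ) .
\end{equation}
Raise this to the power $2 \alpha / K$, multiply by $e^{- 2 \varphi} = \prod_{k} e^{- 2 G_{t} ( \gamma_{k} \cdot x ) / K}$, and apply the inequality of arithmetic and geometric means. The result is
\begin{equation*}
\vert x \vert^{2 j} e^{- 2 \varphi} \leq C \prod_{k = 1}^{K} w_{k}^{2 / K} = C \prod_{k = 1}^{K} ( w_{k} w_{k + 1} )^{1 / K} \leq \frac{C}{K} \sum_{k = 1}^{K} w_{k} w_{k + 1} .
\end{equation*}
The right-hand side is integrable, since for $i \neq k$ a linear change of variables gives
\begin{equation*}
\int_{\R^{2}} w_{i} w_{k} \, d x = \frac{\Vert w \Vert_{L^{1} ( \R )}^{2}}{\vert \det ( \gamma_{i} , \gamma_{k} ) \vert} < \infty . \qedhere
\end{equation*}
\end{proof}

\begin{cor}[{\cite[Theorem 4.8]{ber}}]\sl \label{c1}
Let $K \geq 3$ be odd, and let $b$ be given by \eqref{field} with $t > 0$, $s = 1 + 2 t$, $\beta = 1 / K$ and $\gamma_{k} = ( \cos \frac{2 \pi k}{K} , \sin \frac{2 \pi k}{K} )$. If $t^{- 1} \notin \N$ and
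\begin{equation} \label{hyp}
\lfloor t^{- 1} \rfloor < \frac{K - 1}{K t} < \frac{K + 1}{K t} < \lfloor t^{- 1} \rfloor + 1 ,
\end{equation}
then $\dim \Ker H = \lfloor t^{- 1} \rfloor$.
\end{cor}

\begin{proof}
The $\gamma_{k}$ are pairwise non-collinear because $K$ is odd. By the first inequality in \eqref{hyp}, the lower bound in \eqref{main} exceeds $\lfloor t^{- 1} \rfloor - 1$. The only integer allowed by \eqref{main} is therefore $\lfloor t^{- 1} \rfloor$.
\end{proof}

\begin{xrem}
(i) The last inequality in \eqref{hyp} was not used. For even $K \geq 4$, the vertices of the regular $K$-gon give the same field as $K / 2$ non-collinear vectors with $\beta = 2 / K$. Hence Theorem \ref{t2} also covers the variant for even $K$ mentioned after \cite[Theorem 4.8]{ber}.

(ii) Integer values of $t^{- 1}$ are allowed in Theorem \ref{t2}. For $t = 1 / K$, the bounds \eqref{main} read $K - 2 + K^{- 1} \leq \dim \Ker H < K$. So, for any $K \geq 2$ pairwise non-collinear unit vectors, the field
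\begin{equation*}
b ( x ) = \frac{1}{K} \sum_{k = 1}^{K} \sum_{n = 1}^{\infty} n^{- 1 - 2 / K} \cos ( n^{- 1 / K} \gamma_{k} \cdot x )
\end{equation*}
has exactly $K - 1$ linearly independent zero modes. Together with Theorem \ref{t1}, this realizes every value in $\N \cup \{ \infty \}$.
\end{xrem}

\appendix

\section{Mean values of Dirichlet series} \label{sa}

\subsection{Proof of Proposition \ref{p1}} \label{sa1}

The Bessel function $J_{0} ( v ) = \frac{1}{2 \pi} \int_{0}^{2 \pi} \cos ( v \cos \theta ) \, d \theta$ satisfies $1 - J_{0} ( v ) \leq v^{2} / 4$ and $\vert J_{0} ( v ) \vert \leq C v^{- 1 / 2}$ for $v > 0$ (for the latter, see \cite[Section 7.21]{wat}). With $\rho : = R^{1 / t} \geq 1$, the mean to be estimated is
\begin{equation*}
\sum_{n = 1}^{\infty} \frac{1 - J_{0} \big( ( \rho / n )^{t} \big)}{n} \leq \sum_{n \leq \rho} \frac{1}{n} + C \sum_{n \leq \rho} \frac{1}{n} \Big( \frac{n}{\rho} \Big)^{t / 2} + \sum_{n > \rho} \frac{1}{n} \Big( \frac{\rho}{n} \Big)^{2 t} \leq \ln \rho + C .
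\end{equation*}

\subsection{Proof of Proposition \ref{p2}} \label{sa2}

For $N \in \N$ and $M = 1 , \ldots , N$, set
\begin{equation*}
R : = N^{1 + t} , \qquad S ( r ) : = \sum_{n = 1}^{N} \frac{\cos ( n^{- t} r )}{n} , \qquad T_{M} ( r ) : = \sum_{M < n \leq N} \frac{\cos ( n^{- t} r )}{n} .
\end{equation*}

\underline{Step 1:} the terms with $n > N$. Let $0 < r \leq R$ and $q ( y ) : = y^{- 1} ( 1 - \cos ( y^{- t} r ) )$. Then
\begin{equation*}
\bigg\vert \sum_{n > N} q ( n ) - \int_{N}^{\infty} q ( y ) \, d y \bigg\vert \leq \int_{N}^{\infty} \vert q^{\prime} ( y ) \vert \, d y \leq \int_{N}^{\infty} \big( 2 y^{- 2} + t r y^{- 2 - t} \big) \, d y \leq 3 .
\end{equation*}
Since $\int_{1}^{V} v^{- 1} \cos v \, d v$ is bounded for $V \geq 1$, we have $\int_{0}^{V} v^{- 1} ( 1 - \cos v ) \, d v \geq \ln V - C$ for all $V > 0$. The substitution $v = y^{- t} r$ therefore gives
\begin{equation*}
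\int_{N}^{\infty} q ( y ) \, d y = \frac{1}{t} \int_{0}^{N^{- t} r} \frac{1 - \cos v}{v} \, d v \geq t^{- 1} \ln r - \ln N - C .
\end{equation*}
Adding $\sum_{n \leq N} q ( n ) \geq \ln N - S ( r )$, we get
\begin{equation} \label{a1}
G_{t} ( r ) \geq t^{- 1} \ln r - S ( r ) - C , \quad 0 < r \leq R .
\end{equation}

\underline{Step 2:} a quadratic bound for $e^{S}$. Fix $r$, and let $M$ be a positive integer with $M \leq e^{S ( r ) - 2}$. Then $M \leq N$, because $S ( r ) \leq 1 + \ln N$, and
\begin{equation*}
T_{M} ( r ) \geq S ( r ) - ( 1 + \ln M ) \geq 1 .
\end{equation*}
There are more than $e^{S ( r ) - 2} - 1$ such integers, whence
\begin{equation} \label{a2}
e^{S ( r ) - 2} \leq 1 + \sum_{M = 1}^{N} T_{M} ( r )^{2} .
\end{equation}

\underline{Step 3:} orthogonality. By the mean value theorem, the frequencies $n^{- t}$ with $n \leq N$ lie at mutual distances at least $\delta : = t / R$. The Fej\'er kernel
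\begin{equation*}
F ( r ) : = \Big( \frac{\sin ( \delta r / 2 )}{\delta r / 2} \Big)^{2} \qquad \text{satisfies} \qquad \int_{\R} e^{i \lambda r} F ( r ) \, d r = \frac{2 \pi}{\delta} \max \Big\{ 0 , 1 - \frac{\vert \lambda \vert}{\delta} \Big\} ,
\end{equation*}
so the corresponding exponentials are orthogonal for the weight $F$. Moreover, $F \geq 1 / 2$ on $[ 0 , R ]$, since $t < 1$. Therefore,
\begin{equation} \label{a3}
\int_{0}^{R} T_{M} ( r )^{2} \, d r \leq 2 \int_{\R} \bigg\vert \sum_{M < n \leq N} \frac{e^{i n^{- t} r}}{n} \bigg\vert^{2} F ( r ) \, d r = \frac{4 \pi}{\delta} \sum_{M < n \leq N} \frac{1}{n^{2}} \leq \frac{4 \pi R}{t M} .
\end{equation}

\underline{Step 4:} conclusion. From \eqref{a1}, \eqref{a2} and \eqref{a3},
\begin{equation*}
\int_{0}^{R} r^{1 / t} e^{- G_{t} ( r )} \, d r \leq C \int_{0}^{R} e^{S ( r )} \, d r \leq C R ( 1 + \ln N ) .
\end{equation*}
Apply this with $N = 2^{p}$, $p \in \N$, and write $R_{p} : = 2^{p ( 1 + t )}$. We find
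\begin{equation*}
\int_{R_{p - 1}}^{R_{p}} w ( r ) \, d r \leq C p \, R_{p}^{\alpha + 1 - 1 / t} ,
\end{equation*}
with $C$ independent of $p$. These bounds are summable, since $\alpha < t^{- 1} - 1$. As $w$ is even and continuous, Proposition \ref{p2} follows.

\begin{xrem}
If one only wants some field with a given number $m \in \N$ of zero modes, Step 1 can replace the whole of Proposition \ref{p2}. Indeed, \eqref{a1} with $N = \lceil r^{1 / ( 1 + t )} \rceil$ and the trivial bound $S \leq 1 + \ln N$ give $G_{t} ( r ) \geq \frac{1}{t ( 1 + t )} \ln ( 1 + \vert r \vert ) - C$. For the field of Theorem \ref{t2}, \eqref{prod} then yields
\begin{equation*}
\varphi ( x ) \geq \frac{K - 1}{K t ( 1 + t )} \ln \vert x \vert - C .
\end{equation*}
When $t = 1 / ( m + 1 )$ and $K > ( m + 1 )^{2}$, the coefficient of the logarithm exceeds $m$, so $z^{j} e^{- \varphi} \in L^{2} ( \R^{2} )$ for $j = 0 , \ldots , m - 1$. With the upper bound in \eqref{main}, this gives $\dim \Ker H = m$.
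\end{xrem}

\end{document}
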